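\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cSet}{\mathrm{cSet}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Ani}{\mathrm{Ani}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cor}{{\llcorner}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\operatorname{sd}}
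\DeclareMathOperator*{\colim}{colim}

\title{Nilspaces as Fibrant Objects in a Model for Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bihlmaier and Ruoff constructed a limit preserving functor from cubesets to simplicial sets that turns nilspaces into Kan complexes and structure groups into homotopy groups. We show that such a functor can be chosen to be a right Quillen equivalence, for a model structure on cubesets whose concrete fibrant objects are exactly the nilspaces. Between nilspaces, the fibrations are the usual ones and the weak equivalences are detected by the structure groups. The homotopy type of a nilspace is an explicit minimal Kan complex, consisting of its cubes up to parallelism. We also show that the description of the fibrations cannot be extended to non-concrete cubesets, whichever functor is used.
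\end{abstract}

\section{Introduction}

Nilspace theory has its own fibrant objects, fibrations, homotopy groups and Postnikov towers. Bihlmaier and Ruoff \cite{BR2} related these to their simplicial namesakes by a limit preserving functor $K^*\colon\cSet\to\sSet$. It is faithful on concrete cubesets, and it sends a nilspace $X$ to a Kan complex whose homotopy groups are the structure groups of $X$. In this paper we strengthen that comparison to an equivalence of homotopy theories.

By a \emph{nilspace} we mean any concrete fibrant cubeset, not necessarily ergodic or of finite step. For cubesets, the words \emph{fibrant} and \emph{fibration} always refer to corner completion. For the notions of a model structure we say \emph{model fibrant} and \emph{model fibration}.

\begin{maintheorem}
There are a left proper combinatorial model structure on $\cSet$ and a Quillen equivalence
\[
\Gamma_!\colon\sSet\rightleftarrows\cSet:\Gamma^*
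\]
with the Kan--Quillen model structure, such that $\Gamma^*$ is faithful on concrete cubesets and the following holds.
\begin{enumerate}[(i)]
\item Let $Y$ be a nilspace. Every model fibration $X\to Y$ is a fibration, and the converse holds if $X$ is concrete. In particular, the concrete model fibrant objects are exactly the nilspaces.
\item For a nilspace $X$, the Kan complex $\Gamma^*X$ is naturally equivalent to the minimal Kan complex $BX$ of cubes up to parallelism. There are natural isomorphisms $\pi_n(\Gamma^*X,x)\cong\pi_n(X,x)$ for all $n\ge0$, and $B$ sends the Host--Kra tower of $X$ to the Postnikov tower of $BX$.
\item A map of nilspaces is a weak equivalence if and only if it is bijective on ergodic components and on all structure groups.
\end{enumerate}
\end{maintheorem}

Thus $\Gamma^*$ has all the properties that the main theorem of \cite{BR2} asserts for $K^*$, including the condensed ones (Section~\ref{sec:cond}). In addition, every homotopy type is $\Gamma^*X$ for a cubeset $X$ with corner completion, and every homotopy class of maps comes from a map of such cubesets.

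One would like to delete the word ``concrete'' from the first assertion in (i). This is impossible for any model structure: no limit preserving functor that computes the structure groups of nilspaces sends all fibrations between fibrant cubesets to Kan fibrations. Nor can ``faithful'' be improved to ``fully faithful''. Both facts are proved in Section~\ref{ssec:sharp}. We do not decide whether a model structure with fewer fibrations can satisfy the theorem and have all fibrant cubesets as model fibrant objects.

\subsection{Outline of the construction}

Two $n$-cubes of a nilspace are \emph{parallel} if they are opposite faces of an $(n+1)$-cube. The classes form the simplicial set $BX$. In Section~\ref{sec:parallel} we deduce from the weak structure theorem that $B$ preserves fibrations of nilspaces and has the correct homotopy groups.

The functor $B$ cannot define the weak equivalences. It turns every edge into a loop, whereas a path fibration over a nilspace has a contractible total space to which all edges lift (Remark~\ref{rem:edge}). We therefore probe cubesets by objects that admit no non-constant map to an edge, and hardly any maps to each other. These \emph{cells} are built in Section~\ref{sec:comb} from cubes, by identifications along rigid graphs.

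In Section~\ref{sec:H} we arrange the cells into a tower of cosimplicial cubesets $P^r$ and put
\[
HX=\colim_r\hom(P^r,X).
\]
The tower is chosen so that all cells become contractible, and so that there is a natural map $HX\to BX$ which is a trivial fibration for nilspaces. The weak equivalences are the maps that $H$ sends to weak equivalences. In Section~\ref{sec:main} we take as cofibrations certain maps along which a lift up to homotopy into a nilspace can be made strict. This makes nilspaces model fibrant, and the work lies in showing that there are enough such maps.

\subsubsection*{A nilspace with a non-trivial $k$-invariant}

The homotopy type in (ii) contains more information than the structure groups. Let $Y=\cD_1(\F_2)\times\cD_2(\F_2)$, let $\mu\colon Y\to\cD_3(\F_2)$ be the multiplication, and let $X$ be the pullback of $\cD_3(\Z/4)\to\cD_3(\F_2)$ along $\mu$. This is a nilspace with eight points.

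By Proposition~\ref{prop:B}, $BX$ is the pullback of $K(\Z/4,3)\to K(\F_2,3)$ along
\[
B\mu\colon K(\F_2,1)\times K(\F_2,2)\to K(\F_2,3).
\]
The class of $B\mu$ vanishes on both factors, so it is a multiple of $\iota_1\iota_2$. It takes the value $1$ on each of the three non-degenerate $3$-simplices $(x_i,x_jx_k)$ of $S^1\times S^2$, so it equals $\iota_1\iota_2$. Hence $BX$ has the $k$-invariant $\mathrm{Sq}^1(\iota_1\iota_2)\ne0$.

\subsection{Relation to earlier work}

We use the presheaf language of \cite{BR1}. Remark 3.4.9 there asks for a model structure compatible with the fibrations or the structure groups of nilspace theory, and notes that the fibrations and the monomorphisms do not belong to a common model structure. Our theorem gives a model structure compatible with both notions on nilspaces.

The category $\cSet$ already models homotopy types through the theory of test categories \cite{Cis,BM}. That model structure does not have property (i). Its fibrant objects fill open boxes, which fails even for $\cD_1(\Z)$. For a different cube category, model structures induced by a cosimplicial cubical set appear in \cite{KLW}.

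The idea of recovering structure groups from a cosimplicial cubeset is due to \cite{BR2}. We do not use their kernel $K$, which cannot serve our purpose (Remark~\ref{rem:edge}), and we do not compare $K^*X$ with $BX$ beyond their homotopy groups. Our only input from nilspace theory is the weak structure theorem \cite{ACS,Can,GMV,BR1}. The simplicial structure of $BX$ is Segal's evaluation on the circle \cite{Seg}. Controlling morphisms by rigid graphs is a classical technique \cite{PT}. The functor $H$ is modelled on Kan's $\mathrm{Ex}^\infty$, and our cofibrations on the homotopy extension and lifting property \cite[Chapter 10]{May}.

\section{Parallel Cubes}\label{sec:parallel}

We write $I=\square^1$, so that $\square^n=I^n$. The $n$-cubes of $I$ are the \emph{literals} $0,1,x_i,1-x_i$. For $n\ge1$, the corner $\cor^n\subset\square^n$ is the union of the faces $[x_i=0]$, and a fibration is a map with the right lifting property against all corner inclusions. A cubeset is \emph{concrete} if its cubes are determined by their vertices, and \emph{finite} if it is a finite colimit of representables. Finite cubesets are closed under finite products. A map is \emph{constant} if it factors through $*=\square^0$.

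In a fibrant cubeset, being joined by an edge is an equivalence relation on vertices. So a nilspace is a coproduct of \emph{ergodic} nilspaces, meaning non-empty ones in which any two vertices span an edge. A fibration between ergodic nilspaces is surjective on vertices.

For an abelian group $M$ and $k\ge1$, the $n$-cubes of the nilspace $\cD_k(M)$ are the polynomial maps $\{0,1\}^n\to M$ of degree at most $k$. A \emph{$\cD_k(M)$-torsor} is the quotient map of an action of $\cD_k(M)$ that is free in every dimension.

\subsection{Towers of Torsors}

We use the weak structure theorem in the following form. See \cite[Section 3]{BR1} for this generality, and \cite{ACS}, \cite[Section 3.2]{Can}, \cite{GMV} for the original versions.

\begin{theorem}\label{thm:wst}
Let $X$ be an ergodic nilspace. Write $x\sim_ky$ if the $(k+1)$-dimensional configuration with top vertex $y$ and all other vertices $x$ is a cube. This is an equivalence relation, and $\tau_kX=X/{\sim_k}$, with the images of cubes as cubes, is a nilspace.
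\begin{enumerate}[(i)]
\item A configuration in $X$ of dimension at most $k+1$ is a cube if and only if its image in $\tau_kX$ is.
\item For $k\ge1$, the map $\tau_kX\to\tau_{k-1}X$ is a $\cD_k(\pi_kX)$-torsor, naturally in $X$. Here $\pi_kX$ is the structure group, whose elements are represented by $k$-cubes with constant corner.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:tower}
Let $p\colon X\to Y$ be a fibration of ergodic nilspaces and put $Y_k=\tau_kX\times_{\tau_kY}Y$, so that $Y_0=Y$. For $k\ge1$, the map $\pi_kX\to\pi_kY$ is surjective. If $M_k$ is its kernel, then $Y_k\to Y_{k-1}$ is a $\cD_k(M_k)$-torsor and a fibration of ergodic nilspaces. The map $X\to Y_k$ is surjective on vertices and reflects cubes of dimension at most $k+1$.
\end{lemma}

\begin{proof}
Cubes with constant corner lift along $p$ to cubes with constant corner. Hence $\pi_kX\to\pi_kY$ is surjective, and
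\[
0\to\cD_k(M_k)\to\cD_k(\pi_kX)\to\cD_k(\pi_kY)\to0
\]
is exact in every dimension. By Theorem~\ref{thm:wst}(ii), $Y_k\to Y_{k-1}$ is a torsor. A torsor is a fibration: lift the given cube, and correct the lift by completing a corner in $\cD_k(M_k)$.

Let $(\bar x,y)$ be a vertex of $Y_k$ and let $x$ represent $\bar x$. Then $px\sim_ky$. Lifting the cube that witnesses this, with constant corner $x$, gives a vertex $x'\sim_kx$ over $y$. The last assertion follows from Theorem~\ref{thm:wst}(i).
\end{proof}

\begin{definition}
A map of cubesets is \emph{soft} if it has the left lifting property against all fibrations of ergodic nilspaces. A cubeset $C$ is \emph{projective} if $\emptyset\to C$ is soft.
\end{definition}

Arguing componentwise, maps out of a projective cubeset lift along every fibration of nilspaces that is surjective on vertices.

\begin{lemma}\label{lem:soft}\leavevmode
\begin{enumerate}[(i)]
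\item Let $C$ be finite and projective, and let $A\subset C$. If every map $A\to\cD_k(M)$ extends to $C$, for all $k\ge1$ and all $M$, then $A\to C$ is soft.
\item If $C$ is projective and $X\to Y$ is a fibration of nilspaces, then so is $X^C\to Y^C$. Finite products of projective cubesets are projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We solve a lifting problem along the tower of Lemma~\ref{lem:tower}. A solution $C\to Y_{k-1}$ lifts to $Y_k$ by projectivity. On $A$, this lift differs from the prescribed map by a map to $\cD_k(M_k)$. We extend the difference to $C$ and add it. Once $C$ is generated by cubes of dimension at most $k$, any lift of the vertices from $Y_k$ to $X$ defines a map $C\to X$. We choose one that extends the given map on $A$.

(ii) The pushout product of two corner inclusions is a corner inclusion, and $\cor^n$ is built from its origin by attaching faces along their corners. Therefore
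\[
X^{\square^n}\to X^{\cor^n}\times_{Y^{\cor^n}}Y^{\square^n}
\]
is a fibration of nilspaces. It is surjective on vertices, so maps out of $C$ lift along it. By adjunction, $X^C\to Y^C$ is a fibration. The same applies to $Y\to*$, and exponentials of concrete cubesets are concrete.

If $X$ and $Y$ are ergodic, then $X^C\to Y^C$ is also surjective on vertices. So maps out of a second projective cubeset $C'$ lift along it, which says that $C\times C'$ is projective.
\end{proof}

\subsection{The Minimal Kan Complex of a Nilspace}

\begin{definition}
For a cubeset $X$ put $BX_n=\pi_0(X^{\square^n})$. The faces of the class $[c]$ of an $n$-cube $c$ are represented by
\begin{gather*}
d_0c=c(0,x_1,\dots,x_{n-1}),\qquad d_nc=c(x_1,\dots,x_{n-1},0),\\
d_ic=c(x_1,\dots,x_i,x_i,\dots,x_{n-1})\qquad(0<i<n).
\end{gather*}
The degeneracy $s_i$ inserts a dummy variable in position $i+1$.
\end{definition}

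The functor $B\colon\cSet\to\sSet$ preserves finite products and coproducts. If $X$ is a nilspace, then so is $X^{\square^n}$. In that case $[c]=[c']$ if and only if $c$ and $c'$ are parallel, that is, the configuration $(c,c')$ is an $(n+1)$-cube.

\begin{proposition}\label{prop:B}
Let $p\colon X\to Y$ be a fibration of nilspaces.
\begin{enumerate}[(i)]
\item For $\gamma\in BX_n$, every representative of $Bp(\gamma)$ lifts to a representative of $\gamma$.
\item We have $B\cD_k(M)=K(M,k)$. If $p$ is a $\cD_k(M)$-torsor, then $Bp$ is a principal $K(M,k)$-bundle.
\item The map $Bp$ is a Kan fibration. If $X$ and $Y$ are ergodic, then $BX\to B(Y_k)$ is bijective in degrees at most $k$.
\item The simplicial set $BX$ is a minimal Kan complex, with $\pi_n(BX,x)\cong\pi_n(X,x)$ naturally. On each component, $(B\tau_kX)_k$ is its Moore--Postnikov tower.
\end{enumerate}
\end{proposition}

\begin{proof}
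(i) Lift an edge along the fibration $X^{\square^n}\to Y^{\square^n}$.

(ii) Two cubes $f,g$ of $\cD_k(M)$ are parallel if and only if $f+x_{n+1}(g-f)$ has degree at most $k$, which means $\deg(g-f)<k$. So $B\cD_k(M)_n$ has one summand $M$ for each squarefree monomial of degree $k$. It is zero for $n<k$, equals $M$ for $n=k$, and is generated by degenerate simplices for $n>k$. By the Dold--Kan correspondence it is $K(M,k)$.

If $p$ is a torsor, then $Bp$ is surjective, and $K(M,k)$ acts transitively on its fibres by (i). Suppose that $c+f$ is parallel to $c$. The cubes $(c,c+f)$ and $(c,c)$ have the same image in $Y$, so $(0,f)$ is a cube of $\cD_k(M)$. Thus $[f]=0$, and the action is free.

(iii) We may assume that $X$ and $Y$ are ergodic. The bijectivity follows from the last assertion of Lemma~\ref{lem:tower}. The map $B(Y_k)\to BY$ is a composite of principal bundles, hence a Kan fibration \cite[Section V.2]{GJ}. As $k$ is arbitrary, $Bp$ is a Kan fibration.

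(iv) Let $X$ be ergodic and $Y=*$, so that $Y_k=\tau_kX$. The homotopy groups are read off from the long exact sequences of the bundles $B\tau_kX\to B\tau_{k-1}X$. In $K(M,j)$, horns of dimension greater than $j$ have unique fillers. Hence horns of dimension greater than $k$ have unique fillers in $B\tau_kX$. It follows that two $k$-simplices of $B\tau_kX$ that are homotopic relative to their boundary are equal, and that all simplices of $B\tau_kX$ are determined by their $k$-skeleta. Both remaining claims follow, since $BX\to B\tau_kX$ is surjective, and bijective in degrees at most $k$.
\end{proof}

\section{Combinatorial Rigidity}\label{sec:comb}

In this section we embed any non-empty finite cubeset into a quotient of a single cube. The embedding is soft, and the maps between the resulting quotients can be listed.

\subsection{Symmetric Cubes}

Let $E=I^2/C_2$ be the cubeset of unordered pairs of literals. We call its vertices $0,1,2$, according to the sum of the two entries. This sum is a map $E\to\cD_1(\Z)$. We embed $I$ in $E$ by $x\mapsto\{x,0\}$. The \emph{reflection} of $E$ is $\{x,y\}\mapsto\{1-x,1-y\}$.

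For a finite set $N$, a map $E^N\to X$ is a $2|N|$-cube of $X$ fixed by $C_2^N$. In particular, $\hom(E^N,-)$ preserves pushouts along monomorphisms.

\begin{lemma}\label{lem:E}\leavevmode
\begin{enumerate}[(i)]
\item Every map $E^N\to E$ is constant, a projection, or a reflected projection.
\item If $X'$ arises from $X$ by attaching $\square^m$ along a subobject, then every map $E^N\to X'$ is constant or lands in $X$.
\item The cubeset $E^N$ is finite and projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_a,x_a'$ be the two variables belonging to $a\in N$. An invariant unordered pair that contains $x_a$ also contains $x_a'$, and likewise for the other non-constant literals. This gives (i). A single invariant literal is constant, so every map $E^N\to\square^m$ is constant. This gives (ii).

A map from $E$ to a nilspace is a square with vertices $(a,b,b,c)$. To lift it, lift $a$ and $b$ and complete the corner. Now (iii) follows from Lemma~\ref{lem:soft}(ii).
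\end{proof}

\subsection{Rigid Hulls}

For $\ell\ge3$, let $G_\ell$ be the graph consisting of an $\ell$-cycle with paths of lengths one and two attached at adjacent vertices. An injective homomorphism $G_\ell\to G_{\ell'}$ preserves the unique cycle, so $\ell=\ell'$. It then fixes the two attaching vertices, so it is the identity.

\begin{construction}\label{con:hull}
Let $A$ be a non-empty finite cubeset. Choose a surjection $F=\coprod_i\square^{m_i}\to A$ from a finite coproduct, and an integer $\ell\ge3$ with $\ell\ge\sum_i(m_i+1)$. Let $V$ be the vertex set of $G_\ell$. Assign to the $i$-th cube a block of $m_i$ coordinates in $V$ and one further coordinate $t_i$, all disjointly. Embed $F$ in $I^V\subset E^V$ by letting the $i$-th cube run through its block, with coordinate $t_i$ equal to $1$ and all other coordinates equal to $0$.

Let $\cU$ be the set of singletons and edges of $G_\ell$, regarded as subsets of $V$, and put
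\[
N=V\sqcup\{v_U\mid U\in\cU\}.
\]
For $U\subset N$, let $e_U\colon E\to E^N$ be the identity in the coordinates in $U$ and zero in the others. Let $W\subset E^N$ be the wedge of $E^V$ and the axes $e_{v_U}(E)$. Let $w\colon W\to E^V$ be the retraction with $we_{v_U}=e_U$. The \emph{hull} of $A$ is
\[
T=(A\sqcup_FE^V)\sqcup_WE^N,
\]
where $E^N$ is attached along $w$. We write $q\colon E^N\to T$ for the canonical map.
\end{construction}

The cubeset $T$ is finite, $q$ is surjective, and $qe_U=qe_{v_U}$ for all $U\in\cU$.

\begin{lemma}\label{lem:hullsoft}
The map $A\to T$ is a soft monomorphism.
\end{lemma}

\begin{proof}
It is a composite of pushouts of $F\subset E^V$ and $W\subset E^N$. We apply Lemma~\ref{lem:soft}(i) to these inclusions. Let $y=(y_a)$ be the coordinate functions $E^V\to\cD_1(\Z)$. A family of polynomials $f_i$ on the cubes of $F$, each written in the variables of its block, is extended by
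\[
\sum_i\bigl(f_i(y)-f_i(0)+y_{t_i}f_i(0)\bigr).
\]
To extend a map $W\to\cD_k(M)$ we may assume that it vanishes at $0$. We then add its restrictions to the wedge summands, each composed with the projection of $E^N$ to that summand.
\end{proof}

\begin{lemma}\label{lem:edges}
Let $\alpha\ne\beta\colon E\to E^N$ satisfy $\alpha(0)=\beta(0)$ and $q\alpha=q\beta$. Then $\{\alpha,\beta\}=\{e_U,e_{v_U}\}$ for some $U\in\cU$.
\end{lemma}

\begin{proof}
The map $q$ identifies no cube outside $W$ with another cube, so $\alpha$ and $\beta$ land in $W$. Likewise, either $w\alpha=w\beta$, or both of these maps land in $F$ and are therefore constant. They cannot both be constant: as $w$ is injective on each wedge summand, $\alpha$ and $\beta$ would then be constant, hence equal.

So $w\alpha=w\beta$ is non-constant, and $\alpha,\beta$ lie in different wedge summands. One of them lies in an axis. By Lemma~\ref{lem:E}(i), the two maps are $e_U$ and $e_{v_U}$ for some $U$, or the composites of these with the reflection. In the second case their values at $0$ differ.
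\end{proof}

\begin{proposition}\label{prop:rigid}
Let $T_1,T_2,\dots$ be hulls with pairwise different parameters $\ell$, and let $Z$ be a finite product of copies of them. If $T_j$ is the hull of $A$, then every map $Z\to T_j$ is constant, lands in $A$, or is the projection onto a factor $T_j$.
\end{proposition}

\begin{proof}
We index the data of Construction~\ref{con:hull} by the number of the hull. Suppose that the map is not constant and does not land in $A$. Its composite with the product $E^{N'}\to Z$ of the maps $q$ then lifts to a non-constant map $\phi\colon E^{N'}\to E^{N_j}$. Choose a factor $T_i$ of $Z$ on whose coordinates $\phi$ depends. Setting all other coordinates to zero gives $\psi\colon E^{N_i}\to E^{N_j}$, and $q_j\psi$ factors through $T_i$.

For $x\in N_i$ let $\hat x\subset N_j$ be the set of coordinates of $\psi$ that depend on $x$. These sets are pairwise disjoint by Lemma~\ref{lem:E}(i). For $U\in\cU_i$ put $\hat U=\bigcup_{a\in U}\hat a$. The maps $\psi e_U$ and $\psi e_{v_U}$ are non-constant exactly in the coordinates $\hat U$ and $\hat v_U$, respectively. By Lemma~\ref{lem:edges}, either both sets are empty, or
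\begin{equation}\label{eq:pair}
\psi(0)=0\quad\text{and}\quad\{\hat U,\hat v_U\}=\{U',\{v_{U'}\}\}\quad\text{for some }U'\in\cU_j.
\end{equation}
In particular $\hat U$ determines $\hat v_U$, and $\hat a\ne\emptyset$ for some $a\in V_i$.

Suppose that $\hat a\ne\emptyset$ and $\hat b=\emptyset$ for an edge $U=\{a,b\}$. Then $\hat U=\hat a$, so $\hat v_U=\hat v_{\{a\}}\ne\emptyset$. This contradicts disjointness. As the graph is connected, $\hat a\ne\emptyset$ for all $a\in V_i$.

For an edge $U=\{a,b\}$, the set $\hat a\sqcup\hat b$ now has at least two elements, so it is an edge by \eqref{eq:pair}. Hence every $\hat a$ is a singleton, and $a\mapsto\hat a$ is an injective graph homomorphism. Therefore $i=j$ and $\hat a=\{a\}$, and then $\hat v_U=\{v_U\}$. Since $\psi(0)=0$, no coordinate is reflected. Each coordinate of $\phi$ depends on at most one coordinate of $E^{N'}$, so $\phi$ is the projection onto the chosen factor.
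\end{proof}

\begin{definition}
A finite or infinite sequence $T_1,T_2,\dots$ of hulls with increasing parameters $\ell$ is \emph{rigid} if it has the following form. Each $T_j$ is the hull of a cubeset $A_j^+$, which arises from a cubeset $A_j$ by successively attaching finitely many cubes along subobjects. The cubeset $A_j$ is a union of subobjects isomorphic to finite products of copies of $T_1,\dots,T_{j-1}$. A \emph{cell} is a finite, possibly empty, product of copies of the $T_j$.
\end{definition}

A cell $Z$ is finite and is a quotient of a single cube. Hence $\hom(Z,-)$ preserves filtered colimits, coproducts and unions of subobjects. In particular it preserves pushouts of two monomorphisms.

\begin{corollary}\label{cor:rigid}
For a rigid sequence, every map from a cell to $T_j$ is the projection onto a factor, is constant, or lands in $A_j$. In the last two cases it depends only on the factors of index less than $j$.
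\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:rigid} and Lemma~\ref{lem:E}(ii). A map from a cell to $A_j$ lands in a product of earlier hulls, so the second follows by induction on $j$.
\end{proof}

\section{The Homotopy Type of a Cubeset}\label{sec:H}

\subsection{A Tower of Kernels}

We construct the following data by a simultaneous induction.
\begin{itemize}
\item A rigid sequence $T_1,T_2,\dots$.
\item A tower of cosimplicial cubesets $\dots\to P^1\to P^0=*$. Each $P^r_n$ is a cell with factors of index at most $r$, we have $P^r_0=*$, and the transition maps are projections. We put $H^r=\hom(P^r,-)$, so that $H^r\subset H^{r+1}$.
\item Compatible natural transformations $\theta\colon H^r\to B$.
\item For each $r\ge0$, a semicosimplicial cubeset $Q^r$ consisting of cells, with $Q^r_0=*$, and a map $\rho\colon Q^r\to P^r$. It comes with simplices $\sigma\colon\Delta^n\to H^j(Q^r_n)$, defined for $j$ large and compatible with the cofaces, such that $\rho$ sends $\sigma$ to $\id\in H^r(P^r_n)_n$.
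\end{itemize}
The objects $Q^r$ are enlargements of the $P^r$ from which it is easy to map into nilspaces.

For a finite ordered simplicial complex $L$, regarded also as a simplicial set, let $Q^r_L$ be the colimit of the $Q^r_{\dim s}$ over the simplices $s$ of $L$. Put $\partial Q^r_n=Q^r_{\partial\Delta^n}$. After step $j$ the following will hold.
\begin{equation}\label{eq:ind}
\begin{gathered}
H^j(T_i)\text{ is weakly contractible for }i\le j,\\
\partial Q^r_n\to Q^r_n\text{ is injective whenever $Q^r_n$ has been defined.}
\end{gathered}
\end{equation}
By the second condition, inclusions of complexes induce monomorphisms of the $Q^r_L$. Adding one simplex at a time and using the gluing lemma, we see that the simplices $\sigma$ assemble to a weak equivalence
\begin{equation}\label{eq:sigma}
\sigma_L\colon L\to H^j(Q^r_L)
\end{equation}
whenever $Q^r_L$ has been defined.

\begin{construction}\label{con:H}
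Enumerate the pairs $(r,n)$ with $r\ge0$ and $n\ge1$ as $(r_j,n_j)_{j\ge1}$, such that $r_j<j$ and $(r,n)$ precedes $(r,n+1)$. We start with $H^0X=X(0)$, with $\theta$ given by constant cubes, and with $Q^r_0=*$ for all $r$. Step $j$, with $(r,n)=(r_j,n_j)$, has four parts.

\emph{The hull.} Put $A_j=\partial Q^r_n$, and let $u\colon\partial\Delta^n\to H^{j-1}(A_j)$ be the weak equivalence \eqref{eq:sigma}. Choose $(n-1)$-cubes $c_0,\dots,c_n$ of $A_j$ that represent the faces of $\theta u$. To form $A_j^+$, add a disjoint $n$-cube $c$ to $A_j$. Then attach, for each $i$, a cube $\square^{n-1}\times I$ along its two ends to $d_ic$ and $c_i$. Thus $[c]$ fills $\theta u$ in $BA_j^+$. Let $T=T_j$ be a hull of $A_j^+$ with a parameter larger than all earlier ones.

\emph{The kernel.} By Corollary~\ref{cor:rigid}, $H^{j-1}(T)$ is the disjoint union of $H^{j-1}(A_j)$ and the vertices of $T$ outside $A_j$. Form $S\supset H^{j-1}(T)$ by attaching $\Delta^n$ along $u$ and joining each of these extra vertices to $u(0)$ by an edge. Then $S$ is weakly contractible and degreewise finite. Define a cosimplicial cubeset by
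\[
P^j_m=P^{j-1}_m\times_{T^{H^{j-1}(T)_m}}T^{S_m}\cong P^{j-1}_m\times T^{S_m\setminus H^{j-1}(T)_m},
\]
where $P^{j-1}_m\to T^{H^{j-1}(T)_m}$ is the evaluation map. We have $P^j_0=*$, since $S$ has no new vertices. Corollary~\ref{cor:rigid} gives
\[
H^j(T_j)=S,\qquad H^j(T_i)=H^{j-1}(T_i)\quad(i<j).
\]

\emph{The transformation.} Extend $\theta\colon H^{j-1}(T)\to BT$ to $S$ by sending $\Delta^n$ to $[c]$ and the added edges to the degenerate edge. This is possible because $T$ is connected, so that $BT$ has a single vertex. By the Yoneda lemma, a natural transformation $H^j\to B$ is a cosimplicial map $\Delta^\bullet\to B(P^j_\bullet)$. The functor $B$ preserves finite products, and hence the pullback defining $P^j$. So such a map amounts to a transformation $H^{j-1}\to B$ and a map $S\to BT$ that agree on $H^{j-1}(T)$. This defines $\theta$ on $H^j$.

\emph{The enlarged simplex.} Put $Q^r_n=P^r_n\times T_j$, and let $\rho$ be the first projection. Embed $\partial Q^r_n$ by the map to $P^r_n$ that the earlier maps $\rho$ induce, and by the inclusion $A_j\subset T_j$. Let the components of $\sigma$ be $\id\in H^r(P^r_n)_n$ and the attached simplex of $S$. Its boundary is $\sigma_{\partial\Delta^n}$, and \eqref{eq:ind} holds again.
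\end{construction}

\begin{definition}
Put $H=\bigcup_rH^r\colon\cSet\to\sSet$. A map of cubesets is a \emph{weak equivalence} if its image under $H$ is a weak homotopy equivalence.
\end{definition}

The functor $H$ preserves finite limits, filtered colimits, coproducts and pushouts of two monomorphisms. It sends cells to weakly contractible simplicial sets.

A map $f\colon Q^r_L\to X$ induces $f^\flat=\theta\circ Hf\circ\sigma_L\colon L\to BX$. In the other direction, a map $g\colon L\to HX$ lands in some $H^rX$. It is then a compatible family of maps $P^r_{\dim s}\to X$. Composing with $\rho$ gives
\[
g^\sharp\colon Q^r_L\to X\qquad\text{with}\qquad H(g^\sharp)\circ\sigma_L=g.
\]
For fixed $r$, both constructions are natural in $X$ and compatible with passing to subcomplexes.

\subsection{Lifting Simplices}

\begin{proposition}\label{prop:lift}
Fix $r$ and write $Q=Q^r$. Every $Q_n$ is projective. Let $p\colon X\to Y$ be a fibration of nilspaces and let $L\subset L'$ be finite ordered simplicial complexes. Suppose that
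\[
a\colon Q_L\to X,\qquad b\colon Q_{L'}\to Y,\qquad\gamma\colon L'\to BX
\]
satisfy $pa=b|_{Q_L}$, $\gamma|_L=a^\flat$ and $Bp\circ\gamma=b^\flat$. Then $a$ extends to a map $f\colon Q_{L'}\to X$ with $pf=b$ and $f^\flat=\gamma$.
\end{proposition}

\begin{proof}
We use induction on $n=\dim L'$. It suffices to treat $\partial\Delta^n\subset\Delta^n$, and for $n=0$ this is Proposition~\ref{prop:B}(i). Let $n\ge1$ and $(r,n)=(r_j,n_j)$. Cells are connected, so we may pass to the components containing $\gamma$ and $Bp(\gamma)$ and assume that $X$ and $Y$ are ergodic.

\emph{Projectivity.} Let $g\colon A_j^+\to Y$ be any map. Lift $[gc]$ to a simplex $\delta$ along the Kan fibration $Bp$. By induction, $g|_{A_j}$ has a lift $\tilde g$ with $\tilde g^\flat=\delta|_{\partial\Delta^n}$. By Proposition~\ref{prop:B}(i), $gc$ lifts to a representative $\tilde c$ of $\delta$. Now $d_i\tilde c$ is parallel to $\tilde gc_i$, so these choices define a map $A_j^+\to X$. It lifts $g$, because $Y$ is concrete. Thus $A_j^+$ is projective, and so is $T_j$ by Lemma~\ref{lem:hullsoft}.

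We also need the factors of $P^r_n$ to be projective. To have this, we run the induction for all $r$ together, in the order of the steps $j$ of Construction~\ref{con:H}. The argument just given uses only the earlier steps $(r,m)$ with $m<n$. So $T_1,\dots,T_j$ are projective, and hence so is $Q_n$, by Lemma~\ref{lem:soft}(ii).

\emph{The case $X=\cD_k(M)$, $Y=*$.} Extend $a$ to $A_j^+$ by sending $c$ to a representative of $\gamma$. Extend further to $T_j$ by Lemma~\ref{lem:hullsoft}, and compose with the projection $Q_n\to T_j$. This projection restricts to the inclusion on $A_j$ and sends $\theta\sigma$ to $[c]$, so we obtain a solution.

\emph{The general case.} Let $a_k,\gamma_k$ be the images of $a,\gamma$ at the stage $Y_k$ of Lemma~\ref{lem:tower}. At stage $0$ the map $b$ is a solution. Given a solution at stage $k-1$, lift it to $f'\colon Q_n\to Y_k$ by projectivity. By Proposition~\ref{prop:B}(ii) we can write
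\[
a_k=f'|_{\partial Q_n}+\alpha,\qquad\gamma_k=(f')^\flat+\eta,
\]
with $\alpha\colon\partial Q_n\to\cD_k(M_k)$ and $\eta\in K(M_k,k)_n$. The action is free, so $\eta|_{\partial\Delta^n}=\alpha^\flat$. Adding to $f'$ a solution for $(\alpha,\eta)$ gives a solution at stage $k$.

Finally, take $k\ge n$ so large that $Q_n$ is generated by a cube of dimension at most $k$. Any lift of the vertices from $Y_k$ to $X$ that extends $a$ defines a map $f$. It satisfies $f^\flat=\gamma$ by Proposition~\ref{prop:B}(iii).
\end{proof}

\begin{corollary}\label{cor:theta}\leavevmode
\begin{enumerate}[(i)]
\item For a nilspace $X$, the map $\theta\colon HX\to BX$ is a trivial Kan fibration.
\item If $L$ is empty or a triangulated sphere, then $Q^r_L$ is projective.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $g\colon\partial\Delta^n\to HX$, and let $\gamma$ fill $\theta g$. Extend $g^\sharp$ to a map $f$ with $f^\flat=\gamma$. Then $Hf\circ\sigma$ fills $g$ and lies over $\gamma$.

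(ii) Let $p\colon X\to Y$ be a fibration of ergodic nilspaces and let $b\colon Q^r_L\to Y$. The map $Bp$ is a Kan fibration of connected Kan complexes and is surjective on all homotopy groups. Hence $b^\flat$ lifts to $BX$. Apply the proposition to $\emptyset\subset L$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Admissible Maps}

Given a fibration $p\colon X\to Y$ of nilspaces, we call a homotopy of maps into $BX$ \emph{vertical} if its composite with $Bp$ is constant.

\begin{definition}
A monomorphism $i\colon A\to C$ is \emph{admissible} if the following holds.
\begin{enumerate}
\item[(A1)] The functor $H$ preserves all pushouts along $i$.
\item[(A2)] Let $p\colon X\to Y$ be a fibration of nilspaces, and let $a\colon A\to X$ and $b\colon C\to Y$ satisfy $pa=bi$. Suppose we are given a map $h\colon HC\to BX$ over $\theta Hb$ and a vertical homotopy from $\theta Ha$ to $h|_{HA}$. Then there are a map $f\colon C\to X$ with $fi=a$ and $pf=b$, and an extension of the homotopy to a vertical homotopy from $\theta Hf$ to $h$.
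\end{enumerate}
\end{definition}

Property (A2) passes to retracts, to transfinite composites and to those pushouts that $H$ preserves. Hence admissible maps are closed under pushouts, transfinite composites and retracts.

\begin{lemma}\label{lem:A2}\leavevmode
\begin{enumerate}[(i)]
\item Let the monomorphism $i$ be a weak equivalence. Then $i$ satisfies \textup{(A2)} if and only if it has the left lifting property against all fibrations of nilspaces.
\item The inclusions $Q^r_L\to Q^r_{L'}$ satisfy \textup{(A2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $Hi$ is anodyne and $Bp$ is a Kan fibration. So for every lifting problem there is a map $h$ over $\theta Hb$ that extends $\theta Ha$, and (A2) gives a solution. Conversely, let $f$ be any solution. The required homotopy exists because $HA\times\Delta^1\cup HC\times\partial\Delta^1\to HC\times\Delta^1$ is anodyne.

(ii) The inclusion is a composite of pushouts of maps $\partial Q^r_n\to Q^r_n$ along monomorphisms, so it suffices to treat these maps. Consider
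\[
S'=H(\partial Q^r_n)\sqcup_{\partial\Delta^n}\Delta^n\to H(Q^r_n),
\]
given by $\sigma$ on the simplex. This map is injective. That is clear for $n=0$, and for $n\ge1$ it remains injective after projecting to $H(T_j)=S$. Both sides are weakly contractible, so the map is anodyne.

Extend the given homotopy to a vertical homotopy on $S'$ that ends at $h|_{S'}$. Let $\gamma$ be its initial value on $\Delta^n$. Proposition~\ref{prop:lift} gives a solution $f$ with $f^\flat=\gamma$. The extended homotopy now starts at $\theta Hf|_{S'}$, and it extends to $H(Q^r_n)$ as in (i).
\end{proof}

To obtain (A1) as well, we add a collar. Our interval is $J=T_1=Q^0_1$. Let $z_0,z_1$ be the two vertices of $A_1=\partial Q^0_1$, and let $z_\infty=q(2,\dots,2)$. By Corollary~\ref{cor:rigid}, every map from a cell to $J$ is constant or a projection.

\begin{lemma}\label{lem:collar}
Let $L\subset L'$, where $L$ is empty or a triangulated sphere. Put $A=Q^r_L$, $C=Q^r_{L'}$ and $C^c=(A\times J)\sqcup_{A\times z_0}C$. Then $A=A\times z_\infty\to C^c$ is admissible, and the collapse $C^c\to C$ is a weak equivalence.
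\end{lemma}

\begin{proof}
We have $H(C^c)=(HA\times HJ)\sqcup_{HA}HC$, which gives the last assertion.

For (A2), the inclusion $z_\infty\to J$ is soft by Lemma~\ref{lem:soft}(i). As $J$ is connected, it lifts against all fibrations of nilspaces. By Corollary~\ref{cor:theta}(ii) and Lemma~\ref{lem:soft}(ii), these include the maps $X^A\to Y^A$. So $A\to A\times J$ satisfies (A2) by Lemma~\ref{lem:A2}(i). The map $A\times J\to C^c$ satisfies (A2) by Lemma~\ref{lem:A2}(ii), being a pushout of $A\to C$ along a monomorphism.

For (A1), let $A\to X$ be any map and put $X'=X\sqcup_{A\times z_\infty}(A\times J)$. Then $X\sqcup_AC^c=X'\sqcup_{A\times z_0}C$ is a pushout of two monomorphisms. It therefore suffices to show that a map $f\colon Z\to X'$ from a cell that does not land in $X$ lifts uniquely to $A\times J$. There is a projection $X'\to J$ sending $X$ to $z_\infty$. The map $A\times J\to X'$ is bijective on the cubes that do not lie over the constant cube $z_\infty$. This gives uniqueness, and it gives existence if $Z\to J$ is constant.

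Otherwise $Z=Z'\times J$ and $Z\to J$ is the projection. Let $\pi'\colon\square^m\to Z'$ be a surjection, and let $\pi\colon\square^k\to E^N\to J$ be the canonical one. The cube $f(\pi'\times\pi)$ lifts to a cube $g\colon\square^m\times\square^k\to A\times J$. We must show that $g(\alpha,\beta)=g(\alpha',\beta')$ whenever $\pi'\alpha=\pi'\alpha'$ and $\pi\beta=\pi\beta'$. If $\pi\beta$ is not the constant cube $z_\infty$, this follows from the bijectivity above. If it is, then $\beta=\beta'$, because $(2,\dots,2)$ lies outside $W$ and has a single preimage in $\square^k$. The cubes $g(\alpha\times\id)$ and $g(\alpha'\times\id)$ lie over $\pi$ and have the same image in $X'$. So they are equal, and restricting along $\beta$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:corner}
For $n\ge1$, let $\square^n_J$ be obtained from $\square^n$ by attaching $J$, with $z_0$ at $(0,\dots,0)$ and $z_1$ at $(1,\dots,1)$. Every map from $\square^n$ to a nilspace extends to $\square^n_J$, and $\cor^n\to\square^n_J$ is an admissible weak equivalence.
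\end{lemma}

\begin{proof}
Let $\cor^n\to X$ be any map. By Lemma~\ref{lem:E}(ii), attaching $\square^n$ adds only an isolated vertex to $HX$. The interval $J$ is then attached along two distinct vertices. Hence
\[
H(X\sqcup_{\cor^n}\square^n_J)=HX\vee HJ.
\]
This proves (A1) and shows that the map is a weak equivalence.

The inclusion $\{z_0,z_1\}\to J$ is soft. Indeed, in the ergodic case $BX$ has one vertex and $Bp$ is surjective, so Proposition~\ref{prop:lift} applies to any lift $\gamma$ of $b^\flat$. It follows that $\square^n\to\square^n_J$ and $\cor^n\to\square^n_J$ lift against all fibrations of nilspaces. This gives the extension property, and it gives (A2) by Lemma~\ref{lem:A2}(i).
\end{proof}

\subsection{The Model Structure}

We use J.~Smith's theorem \cite[Theorem 1.7 and Proposition 1.15]{Bek}. Let $\mathcal I$ be a set of maps in a locally presentable category. Let $\mathcal W$ be an accessible and accessibly embedded class of maps that is closed under retracts and has the two-out-of-three property. Suppose that every map with the right lifting property against $\mathcal I$ lies in $\mathcal W$, and that $\mathrm{cof}(\mathcal I)\cap\mathcal W$ is closed under pushouts and transfinite composites. Then $\mathrm{cof}(\mathcal I)$ and $\mathcal W$ are the cofibrations and the weak equivalences of a combinatorial model structure.

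\begin{proposition}\label{prop:model}
There is a left proper combinatorial model structure on $\cSet$ with the weak equivalences defined by $H$, whose cofibrations are generated by the admissible maps between finite cubesets.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be a set of representatives of these maps. The weak equivalences are the preimage of those of $\sSet$ under a functor that preserves filtered colimits, so they satisfy the conditions on $\mathcal W$. All maps in $\mathrm{cof}(\mathcal I)$ are admissible. By (A1), the trivial cofibrations have the required closure properties, and weak equivalences are stable under pushout along cofibrations.

It remains to show that a map $p\colon X\to Y$ with the right lifting property against $\mathcal I$ is a weak equivalence. Let $L=\sd^k\partial\Delta^n\subset L'=\sd^k\Delta^n$, and consider a commutative square given by $g\colon L\to HX$ and $g'\colon L'\to HY$. By simplicial approximation, it suffices to extend $|g|$ to a map $|L'|\to|HX|$ whose composite with $|Hp|$ is homotopic to $|g'|$ relative to $|L|$.

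Choose $r$ such that both maps land in $H^r$, and use the notation of Lemma~\ref{lem:collar}. The maps $g^\sharp\colon A\to X$ and $C^c\to C\xrightarrow{(g')^\sharp}Y$ form a lifting problem against $p$, which has a solution $f\colon C^c\to X$. The collapse $|H(C^c)|\to|HC|$ is a homotopy equivalence that is the identity on the subcomplex $|HA|$. It therefore has a homotopy inverse $s$ relative to $|HA|$. The map $|Hf|\circ s\circ|\sigma_{L'}|$ is the desired extension.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use the model structure of Proposition~\ref{prop:model}.

\emph{Assertion (i).} Trivial cofibrations are admissible. By Lemma~\ref{lem:A2}(i), every fibration of nilspaces is therefore a model fibration. This covers all fibrations from a concrete cubeset to a nilspace.

Conversely, let $X\to Y$ be a model fibration to a nilspace. Given a corner in $X$ and a completion $\square^n\to Y$ of its image, extend the completion to $\square^n_J$. By Lemma~\ref{lem:corner} there is a lift $\square^n_J\to X$ that extends the corner. Restrict it to $\square^n$.

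\emph{The adjunction.} The point is cofibrant, by Lemma~\ref{lem:collar} applied to $\emptyset\subset\Delta^0$. Let $\Gamma$ be a cosimplicial frame on it, so that $\Gamma_0=*$. Then $\Gamma^*=\hom(\Gamma,-)$ is a right Quillen functor \cite[Sections 5.2 and 5.4]{Hov}. We have $(\Gamma^*X)_0=X(0)$, so $\Gamma^*$ is faithful on concrete cubesets.

\emph{The equivalence.} Let $\lambda\colon\cSet\to\cM$ be the $\infty$-categorical localization at the weak equivalences, and let $\Ani$ be that of $\sSet$. Colimits in $\cM$ are computed by homotopy colimits \cite[Section 1.3.4]{Lur}. The functor $H$ induces a conservative functor $\bar H\colon\cM\to\Ani$. It preserves all colimits, since $H$ preserves coproducts and sends pushouts along cofibrations to pushouts along monomorphisms. The left derived functor $\bar\Gamma\colon\Ani\to\cM$ of $\Gamma_!$ preserves colimits and the point. Hence $\bar H\bar\Gamma\simeq\id$.

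Let $\mathcal T\subset\cSet$ be the full subcategory of cells. We claim that the natural map
\begin{equation}\label{eq:dense}
\colim_{(Z\to X)\in\mathcal T/X}\lambda Z\longrightarrow\lambda X
\end{equation}
is an equivalence. This may be checked after applying $\bar H$. By the Bousfield--Kan formula, it suffices to check it for the set-valued functors $H(-)_n$, and hence for the functors $\hom(P^r_n,-)$. For these, the homotopy colimit is the nerve of the category of diagrams $P^r_n\to Z\to X$. As $P^r_n$ is a cell, this category is a disjoint union, indexed by $\hom(P^r_n,X)$, of categories with initial objects. This proves the claim.

Every $\lambda Z$ is a terminal object. So \eqref{eq:dense} says that $\lambda\simeq\bar\Gamma\nu$, where $\nu X$ is the homotopy type of $\mathcal T/X$. Thus $\bar\Gamma\bar H\lambda\simeq\bar\Gamma\nu\simeq\lambda$, and $\bar\Gamma\bar H\simeq\id$ by the universal property of $\lambda$. Therefore the adjunction is a Quillen equivalence, and the right derived functor of $\Gamma^*$ is $\bar H$.

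\emph{Assertions (ii) and (iii).} Nilspaces are model fibrant. With Corollary~\ref{cor:theta}(i) we obtain equivalences
\[
\Gamma^*X\simeq HX\simeq BX
\]
of functors from nilspaces to $\Ani$. Both assertions now follow from Proposition~\ref{prop:B}(iv).
\end{proof}

\subsection{Sharpness}\label{ssec:sharp}

\begin{proposition}
Let $\Psi\colon\cSet\to\sSet$ preserve finite limits and send fibrations between fibrant cubesets to Kan fibrations. Then $\pi_1(\Psi X,x)\not\cong\pi_1(X,x)$ for some pointed nilspace $(X,x)$.
\end{proposition}

\begin{proof}
For a commutative monoid $M$ with an involution $m\mapsto\bar m$, let $\widetilde M$ be the cubeset whose $n$-cubes are the formal sums $\sum_{i=1}^nm_ix_i$. Literals are substituted by the rules $m\cdot0=m\cdot1=0$ and $m\cdot(1-x)=\bar mx$. This cubeset has one vertex, and its corners of dimension at least two have unique completions. Hence it is fibrant, and equivariant surjections of monoids induce fibrations. We take $0$ as the base point throughout.

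Let $M=\Q_{\ge0}^2$ and $M'=(\{0,1\},\max)^2$, both with the involution that exchanges the factors. The simplicial monoid $\Psi\widetilde{M'}$ is idempotent, so its fundamental group is trivial. The support map $M\to M'$ is surjective and has trivial fibre over $0$. Hence $\pi_1\Psi\widetilde M=0$.

Give $\Q$ the involution $-1$ and consider the surjection $M\to\Q$, $(a,b)\mapsto a-b$. Its fibre over $0$ is the diagonal, which is an equivariant retract of $M$ by averaging. After applying $\Psi$, the inclusion of the fibre is therefore injective on $\pi_0$. The long exact sequence gives $\pi_1\Psi\widetilde\Q=0$.

Finally, forgetting the constant term is a fibration $\cD_1(\Q)\to\widetilde\Q$. Its fibre $X$ is a coproduct of points, hence a nilspace with $\pi_1(X)=0$. We have shown that $\pi_1\Psi X\to\pi_1\Psi\cD_1(\Q)$ is surjective. Since $\pi_1\cD_1(\Q)=\Q$, one of these two nilspaces has the asserted property.
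\end{proof}

\begin{proposition}
No full functor $\Psi$ from nilspaces to Kan complexes satisfies $\pi_n\Psi X\cong\pi_nX$ for all ergodic $X$ and all $n\ge0$.
\end{proposition}

\begin{proof}
A periodic integer valued polynomial is constant, so every map $\cD_1(\Z/2)\to\cD_2(\Z)$ factors through the point. Since $\Psi(*)$ is contractible, fullness would make every map $K(\Z/2,1)\to K(\Z,2)$ nullhomotopic. But $H^2(\Z/2;\Z)\ne0$.
\end{proof}

\begin{remark}\label{rem:edge}
Take any model structure satisfying (i), and factor $0\colon*\to\cD_1(\Z)$ as a trivial cofibration $*\to X$ followed by a model fibration. Then $X$ is a weakly contractible, model fibrant cubeset, and the edge from $0$ to $1$ lifts to $X$. So the weak equivalences between non-concrete fibrant cubesets cannot all induce isomorphisms on the structure monoids of \cite{BR1}.

It also follows that $\pi_1\Psi I\to\pi_1\Psi\cD_1(\Z)$ is trivial for every right Quillen functor $\Psi$. This excludes $K^*$. By \cite[Section 3]{BR2}, the loop with values $0,0,1$ on the labels $\{0\},\{1\},\{0,1\}$ lies in $K^*I$ and generates $\pi_1K^*\cD_1(\Z)$.
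\end{remark}

\section{The Condensed Version}\label{sec:cond}

As in \cite[Section 4]{BR2}, we regard a condensed cubeset as a presheaf of cubesets on $\kappa$-small extremally disconnected sets that preserves finite products. Concreteness, fibrancy, structure groups and homotopy groups are then determined pointwise. Both $\Gamma^*$ and $B$ preserve finite products, so both can be applied pointwise.

\begin{corollary}
The functor $\Gamma^*$ induces a limit preserving functor from condensed cubesets to condensed simplicial sets that is faithful on concrete objects. If $X$ is concrete and fibrant, then $\Gamma^*X$ is pointwise a Kan complex, its condensed anima is naturally equivalent to that of $BX$, and its condensed homotopy groups are the condensed structure groups of $X$. Pointwise fibrations between such objects are sent to pointwise Kan fibrations.
\end{corollary}

\begin{proof}
Limits are computed pointwise, and the equivalence and the isomorphisms in the Main Theorem are natural in the nilspace.
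\end{proof}

\end{document}
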